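\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\,\mathrm{d}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\expect}{\mathbf{E}}
\newcommand{\malt}{\lambda^*}
\newcommand{\lap}{\widehat\varrho}
\newcommand{\vertices}{\mathcal{N}}
\newcommand{\leaves}{\partial\mathcal{N}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Entropy and Dimension in Random Growing Trees\\ from a Single Moment Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a preferential attachment tree with at most $K$ children per vertex, the limiting proportions of the subtrees define a random measure $\mu$ on the leaves. Rudas and T\'oth proved that the entropy and the local, Hausdorff and packing dimensions of $\mu$ are almost surely constant, and computed them.

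We derive all of these statements from one estimate, obtained by evaluating a moment of the weights in generation $n$ at the exponents $1\pm1/\sqrt n$. The proof needs no change of measure, ergodic theorem, law of large numbers or result from multifractal analysis. It also gives an error bound, and it applies to linear and sublinear attachment rules with unbounded degrees.
\end{abstract}

\section{Introduction}

We consider trees that grow from a root by the addition of one vertex at a time. An existing vertex with $j$ children attracts the newcomer with probability proportional to a weight $w(j)$. Linear weights give the Barab\'asi--Albert tree \cite{BA}. For general weights, the neighbourhood of a typical vertex was described in \cite{RTV} by running the growth in continuous time.

Rudas and T\'oth \cite{RT} asked how the mass of the tree is shared out globally. The descendants of a fixed vertex make up a fraction of the tree that converges as time goes on. The limits form a probability distribution on each generation, and these distributions fit together into a random measure $\mu$ on the leaves of the infinite tree. For degrees bounded by some $K<\infty$, and arbitrary positive weights, they proved the following.
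\begin{enumerate}
\item The entropy of the $n$-th generation, divided by $n$, tends almost surely to a constant $h$.
\item Almost surely, the local dimension of $\mu$ exists and takes the same deterministic value at $\mu$-almost every leaf. This value is $h$ divided by a constant of the metric, and it is also the Hausdorff and the packing dimension of $\mu$.
\item The constant $h$ is an explicit function of $w$.
\end{enumerate}

We give a short proof of the three results together. The key is that the moments of the subtree weights in generation $n$ can be computed exactly, and that after centring they stay bounded at the exponents $1\pm1/\sqrt n$. This makes one random series converge. Its integrand gives the local dimension, and its terms give the entropy. The only result we quote about the tree is the classical limit theorem for its total size, which is already used to define $\mu$.

Section~\ref{sec:notation} presents the model and the results, and Section~\ref{sec:related} compares the argument with earlier ones. The first two results are proved in Section~\ref{sec:main}. Section~\ref{sec:aux} supplies, for completeness, the proof of a known second moment bound. Section~\ref{sec:entropy} evaluates $h$, and Section~\ref{sec:outlook} treats unbounded degrees.

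\section{Notation, Definitions and Results}
\label{sec:notation}

We keep the notation of \cite{RT}. Fix an integer $K\ge2$ and put $\I=\{1,\dots,K\}$. Vertices are the finite words $x\in\vertices=\bigcup_{n\ge0}\I^n$. The root is the empty word $\emptyset$, the $i$-th child of $x$ is $xi$, and the generation of $x$ is its length $|x|$.

\subsection{The Model}

Let $w:\{0,\dots,K-1\}\to(0,\infty)$ be any function. For $x\in\vertices$ and $i\in\I$, take independent exponential waiting times $\sigma_{xi}$ with rates $w(i-1)$. The birth times and the tree at time $t$ are
\[
\tau_\emptyset=0,\qquad
\tau_{xi}=\tau_x+\sigma_{x1}+\dots+\sigma_{xi},\qquad
\Upsilon(t)=\{x:\tau_x\le t\}.
\]
Thus a vertex with $j<K$ children produces its next child at rate $w(j)$. Observing $\Upsilon$ at its jump times gives the discrete-time model. The measure $\mu$ is the same for both, since it depends only on limiting proportions.

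\subsection{Some Additional Notation and Known Results}
\label{sec:known}

For $\lambda\ge0$ let
\begin{equation}\label{eq:rho}
\lap(\lambda):=\expect\sum_{j=1}^K e^{-\lambda\tau_j}
=\sum_{j=1}^K\prod_{i=0}^{j-1}\frac{w(i)}{\lambda+w(i)}.
\end{equation}
This function is smooth on $[0,\infty)$ and decreases strictly from $K$ to $0$. Hence $\lap(\malt)=1$ for exactly one $\malt>0$, the Malthusian parameter. We write
\[
T_x:=e^{-\malt\tau_x},\qquad U:=\sum_{i=1}^K T_i .
\]

We use the following case of Nerman's theorem \cite{Nerman} on general branching processes. Suppose that the birth times are non-lattice, that $\lap$ is finite at some point below $\malt$, and that $\expect(U\log^+U)<\infty$. Then
\begin{equation}\label{eq:theta}
\Theta:=\lim_{t\to\infty}e^{-\malt t}|\Upsilon(t)|
\end{equation}
exists almost surely, has finite mean, and is almost surely positive on the event that the population survives. Here the hypotheses hold because $\lap\le K$ and $U\le K$, and survival is certain. So $0<\Theta<\infty$ almost surely.

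\begin{lemma}\label{lem:L2}
$\expect\Theta^2<\infty$.
\end{lemma}

This is also classical, and \cite{RT} quotes it from \cite{Jagers}. We recall a proof in Section~\ref{sec:aux}.

\subsection{Limiting Objects}

Let $\Upsilon_{\downarrow x}(t)=\{y:xy\in\Upsilon(t)\}$ be the subtree at $x$, and put
\[
\Theta_x:=\lim_{t\to\infty}e^{-\malt(t-\tau_x)}|\Upsilon_{\downarrow x}(t)|.
\]
This is the function \eqref{eq:theta} applied to the waiting times of the proper descendants of $x$. Therefore $\Theta_x$ has the law of $\Theta$ and is independent of $\F_{|x|}$, where $\F_n$ is generated by the waiting times of generations $1,\dots,n$. In particular it is independent of $T_x$.

The limiting share of the subtree at $x$ is
\begin{equation}\label{eq:delta}
\Delta_x:=\lim_{t\to\infty}\frac{|\Upsilon_{\downarrow x}(t)|}{|\Upsilon(t)|}
=\frac{T_x\Theta_x}{\Theta}>0 .
\end{equation}
Clearly $\Delta_\emptyset=1$ and $\Delta_x=\sum_i\Delta_{xi}$. The entropy of generation $n$ is
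\[
H_n:=-\sum_{|x|=n}\Delta_x\log\Delta_x .
\]

The set of leaves is $\leaves=\I^\infty$. For a leaf $z$, let $z|_n$ be the word formed by its first $n$ letters, and let $\leaves(x)$ be the set of leaves beginning with $x$. The limiting measure $\mu$ is the random Borel probability measure on $\leaves$ with
\[
\mu(\leaves(x))=\Delta_x\qquad(x\in\vertices).
\]

Fix $0<\Lambda<1$, and let the distance of two distinct leaves be $\Lambda^n$, where $n$ is the length of their longest common prefix. Write $B(z,r)$ for the closed ball. The lower and upper local dimensions of $\mu$ at $z$ are the lower and upper limits of $\log\mu(B(z,r))/\log r$ as $r\to0$. When they agree, their value is the local dimension. As in \cite{Falconer,RT}, the Hausdorff dimension $\dim_{\mathrm H}\mu$ is the $\mu$-essential infimum of the lower local dimension, and the packing dimension $\dim_{\mathrm P}\mu$ is that of the upper local dimension.

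\subsection{Results}

The following are the three theorems of \cite{RT}.

\begin{theorem}\label{thm:entropy}
There is a deterministic constant $h$ such that $H_n/n\to h$ almost surely.
\end{theorem}

\begin{theorem}\label{thm:dimension}
Almost surely, the local dimension of $\mu$ exists and equals $h/(-\log\Lambda)$ at $\mu$-almost every leaf, and
\[
\dim_{\mathrm H}\mu=\dim_{\mathrm P}\mu=\frac{h}{-\log\Lambda}.
\]
\end{theorem}

\begin{theorem}\label{thm:explicit}
The constant is
\[
h=\expect\sum_{i=1}^K\malt\tau_i\,e^{-\malt\tau_i}.
\]
\end{theorem}

\subsection{Some Related Models and Results}
\label{sec:related}

The proof in \cite{RT} follows $\Theta_x$ along a random path. This gives a Markov chain on $(0,\infty)$, and most of the work goes into the existence and uniqueness of its invariant measure. An ergodic theorem then yields the dimension. The entropy requires a maximal inequality, and its value a further computation.

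Formula \eqref{eq:delta} shows that $\mu$ is a normalized Mandelbrot cascade with dependent sibling weights. The dimension of such measures is classical, and the literature on cascades offers two shorter routes to it.

The first is due to Peyri\`ere \cite{KP}; see \cite{LR} for marked Galton--Watson trees and \cite{HeuCascades} for an elementary account. One constructs a size-biased law on pairs consisting of a tree and a leaf $z$, and checks that under this law $\tau_{z|_n}$ is a random walk. One then applies the strong law of large numbers, and shows separately that $\log\Theta_{z|_n}=o(n)$. Convergence of the entropy is an additional step.

The second route is the closest to ours. For each fixed $q$, a moment computation bounds the almost sure growth rate of $\sum_{|x|=n}\Delta_x^q$, the $L^q$-spectrum; see for example Molchan \cite{Molchan}. One deduces that the spectrum is differentiable at $q=1$. A theorem of Ngai \cite{Ngai} and Heurteaux (see \cite{HeuSurvey}) then identifies the dimension and the entropy from the derivative, by Chernoff bounds on each side and a passage to the limit $q\to1$. Bhouri and Heurteaux \cite{BH} use finer estimates near $q=1$ to obtain logarithmic corrections to the dimension.

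We borrow from this second route the moment identity \eqref{eq:identity}, which is standard, and the use of exponents close to $1$. The simplification comes from tying the exponent to $n$ before any limit is taken. The spectrum, its differentiability and the theorem of Ngai and Heurteaux are then not needed. There is no auxiliary parameter to send to a limit, and a single inequality gives the upper and lower bounds for both the entropy and the dimension.

\section{Main Line of the Proof}
\label{sec:main}

\subsection{Idea of the Proof}

From now on we set
\begin{equation}\label{eq:h}
h:=-\malt\lap\,'(\malt),\qquad
D_n(z):=\log\Delta_{z|_n}+nh\quad(z\in\leaves).
\end{equation}
Theorem~\ref{thm:dimension} amounts to $D_n=o(n)$ at $\mu$-almost every leaf, and Theorem~\ref{thm:entropy} to $\int D_n\D\mu=o(n)$. Both follow from a bound on $\int e^{|D_n|/\sqrt n}\D\mu$, which we now prove.

\subsection{The Moment Estimate}

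\begin{proposition}\label{prop:main}
Almost surely,
\begin{equation}\label{eq:series}
\sum_{n=1}^\infty\frac1{n^2}\int e^{|D_n|/\sqrt n}\D\mu<\infty .
\end{equation}
\end{proposition}

\begin{proof}
The birth time of $x=i_1\dots i_n$ is a sum of $n$ independent variables distributed as $\tau_{i_1},\dots,\tau_{i_n}$. Hence, for $q\ge0$,
\begin{equation}\label{eq:product}
\expect\sum_{|x|=n}T_x^q=\Big(\sum_{i=1}^K\expect T_i^q\Big)^n=\lap(q\malt)^n .
\end{equation}
For $|s|\le1$ put $g(s):=e^{sh}\lap((1+s)\malt)$. We have $\int e^{sD_n}\D\mu=e^{snh}\sum_{|x|=n}\Delta_x^{1+s}$ and $\Theta\Delta_x=T_x\Theta_x$. Since $T_x$ and $\Theta_x$ are independent, \eqref{eq:product} gives
\begin{equation}\label{eq:identity}
\expect\Big[\Theta^{1+s}\int e^{sD_n}\D\mu\Big]
=e^{snh}\,\expect\sum_{|x|=n}(T_x\Theta_x)^{1+s}
=g(s)^n\,\expect\Theta^{1+s}.
\end{equation}

The function $g$ is smooth, $g(0)=1$, and $g'(0)=0$ by the choice of $h$. So there is a constant $c>0$ with $g(s)\le1+cs^2$ on $[-1,1]$, and therefore $g(\pm1/\sqrt n)^n\le e^c$. Add the two identities \eqref{eq:identity} with $s=\pm1/\sqrt n$. Using $e^{|u|}\le e^u+e^{-u}$ and $\min(1,\Theta^2)\le\Theta^{1+s}\le1+\Theta^2$, we get
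\[
\expect\Big[\min(1,\Theta^2)\int e^{|D_n|/\sqrt n}\D\mu\Big]
\le2e^c\,(1+\expect\Theta^2)\qquad(n\ge1).
\]
The right side is finite by Lemma~\ref{lem:L2} and does not depend on $n$. Thus the series \eqref{eq:series}, multiplied by $\min(1,\Theta^2)>0$, has finite expectation, and so it is almost surely finite.
\end{proof}

\subsection{Entropy and Dimension}

Fix a realization of the tree for which \eqref{eq:series} holds.

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
The terms of \eqref{eq:series} are eventually at most $1$. Since $\int D_n\D\mu=nh-H_n$, Jensen's inequality gives
\[
e^{|H_n-nh|/\sqrt n}\le\int e^{|D_n|/\sqrt n}\D\mu\le n^2
\]
for all large $n$. That is, $|H_n-nh|\le2\sqrt n\log n$ eventually.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
Exchanging the sum and the integral in \eqref{eq:series} shows that $\sum_n n^{-2}e^{|D_n(z)|/\sqrt n}<\infty$ for $\mu$-almost every $z$. For such $z$ and all large $n$,
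\[
|\log\Delta_{z|_n}+nh|\le2\sqrt n\log n .
\]
If $\Lambda^n\le r<\Lambda^{n-1}$, then $B(z,r)=\leaves(z|_n)$ and $\log r=n\log\Lambda+O(1)$. Consequently
\[
\frac{\log\mu(B(z,r))}{\log r}
=\frac{-nh+o(n)}{n\log\Lambda+O(1)}
\longrightarrow\frac{h}{-\log\Lambda}\qquad(r\to0).
\]
The values of $\dim_{\mathrm H}\mu$ and $\dim_{\mathrm P}\mu$ follow from their definitions.
\end{proof}

The error bound $2\sqrt n\log n$ is a by-product, and we do not claim that it is sharp.

\section{Proof of the Auxiliary Lemma}
\label{sec:aux}

The following is the usual $L^2$ martingale argument for cascades, as in \cite{KP,HeuCascades}.

\begin{proof}[Proof of Lemma~\ref{lem:L2}]
Let $W_n=\sum_{|x|=n}T_x$. Then $W_{n+1}=\sum_{|x|=n}T_xU_x$, where the variables $U_x=\sum_iT_{xi}/T_x$ are independent copies of $U$ and are independent of $\F_n$. Since $\expect U=1$, formula \eqref{eq:product}, whose derivation did not use the lemma, gives
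\[
\expect W_{n+1}^2=\expect W_n^2+\lap(2\malt)^n\operatorname{Var}U .
\]
As $\lap(2\malt)<1$, the sequence $\expect W_n^2$ is bounded. On the other hand, $\Theta=\sum_{|x|=n}T_x\Theta_x$ implies $\expect(\Theta\mid\F_n)=W_n\expect\Theta$. This tends to $\Theta$ almost surely by L\'evy's upward theorem, and Fatou's lemma finishes the proof.
\end{proof}

\section{Computation of the Entropy}
\label{sec:entropy}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Section~\ref{sec:main} identified the constant as $h=-\malt\lap\,'(\malt)$. Differentiating the two expressions in \eqref{eq:rho} gives
\[
h=\expect\sum_{j=1}^K\malt\tau_je^{-\malt\tau_j}
=\sum_{j=1}^K\Bigg(\prod_{i=0}^{j-1}\frac{w(i)}{\malt+w(i)}\Bigg)
\sum_{i=0}^{j-1}\frac{\malt}{\malt+w(i)}.
\qedhere
\]
\end{proof}

\begin{remark}
The expression of $h$ through $\lap\,'$ also appears in the last remark of \cite[Section~5]{RT}, where the minus sign is omitted.
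\end{remark}

\section{Outlook}
\label{sec:outlook}

The case $K=\infty$ is left open in \cite{RT}. Our argument hardly uses the bound on the degrees, and it gives the following.

\begin{proposition}\label{prop:infinite}
Let $K=\infty$ and $w:\{0,1,2,\dots\}\to(0,\infty)$. Suppose that $\lap(\malt)=1$ for some $\malt>0$, that $\lap$ is finite at some point below $\malt$, and that $\expect U^2<\infty$. Then Theorems~\ref{thm:entropy}, \ref{thm:dimension} and~\ref{thm:explicit} hold.
\end{proposition}

\begin{proof}
Nerman's theorem applies as stated in Section~\ref{sec:known}. Fatou's lemma gives $\Theta\ge\sum_iT_i\Theta_i$. The two sides have the same finite mean, so they are almost surely equal. The same is true at every vertex, whence $\Delta_x=\sum_i\Delta_{xi}$ and $\mu$ is well defined. Section~\ref{sec:aux} is unchanged, because $\operatorname{Var}U<\infty$.

The Laplace transform $\lap$ is finite near $\malt$, so it is smooth there and can be differentiated under the expectation. Hence $g(s)\le1+cs^2$ for $|s|\le\delta$, with some $0<\delta\le1$. Starting the series \eqref{eq:series} at $n\ge\delta^{-2}$, the rest of the proof is the same.
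\end{proof}

To check the hypotheses, suppose that $w(k)\le ak+b$ with $a,b>0$. The number $X(t)$ of children of the root at time $t$ is then stochastically dominated by a linear birth process, so $\|X(t)\|_2=O(e^{at})$. By Minkowski's inequality,
\[
\sum_ie^{-\lambda\tau_i}=\lambda\int_0^\infty e^{-\lambda t}X(t)\D t
\]
lies in $L^2$ for every $\lambda>a$. Proposition~\ref{prop:infinite} therefore applies whenever $\lap(\lambda)=1$ has a root larger than $a$.

This covers every $w$ with $w(k)=o(k)$: the constant $a$ can be taken arbitrarily small, and $\lap$ decreases continuously from $\infty$ to $0$. It also covers $w(k)=k+\beta$ with $\beta>0$, where $\lap(\lambda)=\beta/(\lambda-1)$ and $\malt=1+\beta$ by \cite{RTV}. In that case $h=1+1/\beta$. In particular, the Barab\'asi--Albert tree, $\beta=1$, has entropy $h=2$.

\end{document}
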